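\documentclass[11pt]{article}

\title{First integrals and quantitative closing lemmas in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\op}{\operatorname}
\newcommand{\dist}{\op{dist}}
\newcommand{\Per}{\op{Per}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We prove a $C^\infty$ closing lemma, in every dimension, for Reeb flows, Hamiltonian flows, and symplectomorphisms that have two first integrals with nonzero Poisson bracket. Nothing else is assumed about the dynamics. This covers all contact forms with a nonabelian compact connected symmetry group, as well as the spatial $N$-body problem with nonzero angular momentum. The closed orbit shadows a prescribed almost closed trajectory, which yields a $C^\infty$ ergodic closing lemma. On a closed manifold, a perturbation of $C^r$ size $\epsilon$ creates an orbit of period $\epsilon^{-O(r)}$. For Hamiltonian diffeomorphisms we show that this order is sharp, and that when all first integrals commute, the optimal exponent can be of order $r^2$.
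\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Closing lemmas for Reeb flows}

Let $(Y,\lambda)$ be a closed contact manifold of dimension $2n-1$ with Reeb vector field $R$, and let $\mc{U}\subset Y$ be a nonempty open set. The smooth closing problem asks for a $C^\infty$-small function $f$ such that $e^f\lambda$ has a closed Reeb orbit meeting $\mc{U}$.

In dimension three this was solved by Irie \cite{irie}. Hutchings \cite{altspec} then showed that a perturbation of size $\epsilon$ produces an orbit of period $O(\epsilon^{-1})$. Both proofs use spectral invariants whose sublinear growth is special to dimension three. In higher dimensions the problem is wide open, and these methods have reached only flows close in some sense to periodic ones, such as those on ellipsoids; see \cite{notes,iriesurvey}.

Here we close orbits by a different mechanism, which works in any dimension and is unaffected by how complicated the flow is. A {\em first integral\/} is a smooth function $F:Y\to\R$ with $dF(R)=0$. Say that two first integrals $F,G$ {\em fail to commute\/} at $x\in Y$ if
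\begin{equation}
\label{eqn:noncommute}
\lambda\wedge dF\wedge dG\wedge (d\lambda)^{n-2}\neq 0 \quad\text{at $x$}.
\end{equation}
Equivalently, their pullbacks to the symplectization have nonzero Poisson bracket over $x$.

\begin{theorem}[proved in \S\ref{sec:reeb}]
\label{thm:reeb}
Let $(Y,\lambda)$ be a closed contact manifold of dimension $2n-1$ with first integrals $F,G$.
\begin{description}
\item{(a) (Quantitative Closing)} Suppose that $F,G$ fail to commute at some point of the open set $\mc{U}$, and let $r\ge 2$. There is a constant $C$ such that for every small $\epsilon>0$, there exists $f\in C^\infty(Y)$ with $\|f\|_{C^r}\le\epsilon$ for which $e^f\lambda$ has a closed Reeb orbit meeting $\mc{U}$, of period at most $C\epsilon^{-2n(r+1)}$.
\item{(b) (Ergodic Closing)} Let $\mu$ be an ergodic invariant probability measure such that $F,G$ fail to commute on a set of positive $\mu$-measure. Then there are functions $f_i\to0$ in $C^\infty$, and closed Reeb orbits $\gamma_i$ of $e^{f_i}\lambda$, such that the invariant probability measures on $\gamma_i$ converge weakly to $\mu$.
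\end{description}
\end{theorem}

\begin{corollary}[proved in \S\ref{sec:reeb}]
\label{cor:symmetry}
Suppose that $Y$ is connected and that $\lambda$ is preserved by an effective action of a nonabelian compact connected Lie group. Then the conclusion of Theorem~\ref{thm:reeb}(a) holds for every nonempty open set $\mc{U}$. In particular, $\lambda$ satisfies the $C^\infty$ closing lemma.
\end{corollary}

\begin{example}
The corollary applies to every star-shaped hypersurface in $\C^n$ that is invariant under $\op{SU}(2)$ acting on the first two coordinates. It also applies to the unit cotangent bundle of $S^2\times N$, where $S^2$ is round and $N$ is any closed connected Riemannian manifold. So the flows covered are as complicated as arbitrary geodesic flows.
\end{example}

\subsection{Closing a prescribed trajectory}

Theorem~\ref{thm:reeb} is a consequence of the following statement about general Hamiltonian flows, which is our main result. It resembles the Anosov closing lemma, with symmetry taking the place of hyperbolicity. Distances and $C^r$ norms refer to a fixed Riemannian metric, and $\phi_H^t$ is the flow of $H$.

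\begin{theorem}[proved in \S\ref{sec:flows}]
\label{thm:main}
Let $H,F,G$ be smooth functions on a symplectic manifold $(M,\omega)$ with $\{F,H\}=\{G,H\}=0$. Let $Z\subset Q\subset M$ be compact sets such that neither $\{F,G\}$ nor $dH$ vanishes anywhere on $Z$. Given $r\ge2$ and $\sigma>0$, there are $C,\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\le\epsilon_0$, $x\in Z$, $T\ge\epsilon^{-1}$, and
\[
\phi_H^{[0,T]}(x)\subset Q,\qquad \dist\left(\phi_H^T(x),x\right)\le\epsilon^{r+1}.
\]
Then there is a smooth function $H'$ such that:
\begin{itemize}
\item $\|H'-H\|_{C^r}\le C\epsilon$, and $H'=H$ at $x$ and outside the $\sigma$-neighborhood of $Q$.
\item $\phi_{H'}^{T'}(x)=x$ for some $T'$ with $|T'-T|\le C\epsilon$.
\item $\dist\left(\phi_{H'}^t(x),\phi_H^t(x)\right)\le\sigma$ for all $t\in[0,T]$.
\end{itemize}
\end{theorem}

The constants depend neither on $T$ nor on how closely the trajectory approaches $x$ at intermediate times. Such approaches are the usual obstacle to smooth closing, because a local perturbation must avoid them. We use the first integrals to push the trajectory slowly around a small loop of symmetries, completing the loop at time $T$. This leaves both endpoints in place and moves all intermediate approaches away from $x$.

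The closing problem goes back to Poincar\'e's question about approximating solutions of the three-body problem by periodic ones \cite[\S36]{poincare}. Consider the Newtonian $N$-body problem in $\R^3$, with any positive masses. Let $M$ be its collision-free phase space in the center of mass frame, let $H$ be the energy, and let $J:M\to\R^3$ be the angular momentum. Call $z\in M$ {\em nonwandering\/} if there are $x_i\to z$ and $T_i\to\infty$ with $\phi_H^{T_i}(x_i)\to z$.

\begin{corollary}[proved in \S\ref{sec:nbody}]
\label{cor:nbody}
Let $z$ be a nonwandering point of the spatial $N$-body problem with $J(z)\neq0$. For every $r$ and every neighborhood $\mc{U}$ of $z$, there are $k\in C_c^\infty(\R^3)$ and $B\in C_c^\infty(\mc{U})$, with arbitrarily small $C^r$ norms, such that $z$ is periodic for $H+k(J)+B$.
\end{corollary}

\subsection{Lower bounds on the period}

In contrast to dimension three, the exponent in Theorem~\ref{thm:reeb}(a) grows with $r$. For maps we can show that this growth is unavoidable, and that it depends on whether the first integrals commute.

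\begin{definition}
Let $\phi$ be a symplectomorphism of a closed symplectic manifold $M$, and let $\mc{U}\subset M$ be open. Consider the maps $\phi\circ\phi_P^1$, where $P:[0,1]\times M\to\R$ is smooth, vanishes for $t$ near $0$ and $1$, and satisfies $\|P\|_{C^r}\le\epsilon$. Define
\[
\Per_r^\epsilon(\phi,\mc{U})\in\{1,2,\ldots,\infty\}
\]
to be the smallest period of a periodic point in $\mc{U}$ of any such map.
\end{definition}

For area-preserving maps of $S^2$, for example, Edtmair and Hutchings \cite{eh} showed that $\Per_r^\epsilon=O(\epsilon^{-1})$ for every $r$.

\begin{theorem}[proved in \S\ref{sec:maps}]
\label{thm:maps}
Let $\dim M=2n$. Suppose that $\phi$ preserves smooth functions $F,G$ such that $\{F,G\}$ does not vanish identically on $\mc{U}$. Then for every $r\ge2$,
\[
\Per_r^\epsilon(\phi,\mc{U})=O\left(\epsilon^{-2nr-1}\right)\quad\text{as $\epsilon\to0$}.
\]
\end{theorem}

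\begin{theorem}[proved in \S\ref{sec:torus}]
\label{thm:sharp}
For each $n\ge2$ there are a symplectic form on the torus $\T^{2n}$, Hamiltonian diffeomorphisms $\phi_1,\phi_2$, a nonempty open set $\mc{V}$, and $c_0>0$, such that the following hold for every nonempty open $\mc{U}\subset\mc{V}$, every large $r$, and all sufficiently small $\epsilon>0$.
\begin{description}
\item{(a)} The pair $(\phi_1,\mc{U})$ satisfies the hypothesis of Theorem~\ref{thm:maps}, and
\[
\Per_r^\epsilon(\phi_1,\mc{U})\ge\epsilon^{-c_0r}.
\]
\item{(b)} The map $\phi_2$ preserves a smooth function with no critical points in $\mc{V}$, and
\[
\epsilon^{-c_0r^2}\le\Per_r^\epsilon(\phi_2,\mc{U})\le\epsilon^{-3nr^2}.
\]
\end{description}
\end{theorem}

Thus for Hamiltonian diffeomorphisms in dimension at least four, there is no closing lemma with a fixed polynomial bound on the period, however the perturbation is chosen.

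\begin{remark}
We do not settle the closing problem for arbitrary Reeb flows, or Irie's strong closing property \cite{iriestrong}. Our perturbations are not supported in $\mc{U}$. They also break the symmetry, so they cannot be iterated to give generic density of closed orbits. In Corollary~\ref{cor:nbody} the perturbation depends on the momenta. Finally, the symplectic class in Theorem~\ref{thm:sharp} is irrational, and we do not know if similar lower bounds occur for Reeb flows.
\end{remark}

\subsection{Relation with other work}

{\bf Closing lemmas in dynamics.} The $C^1$ closing lemma is due to Pugh \cite{pugh}, and to Pugh and Robinson \cite{pr} for Hamiltonian vector fields. Theorem~\ref{thm:reeb}(b) is a $C^\infty$ counterpart of Ma\~n\'e's $C^1$ ergodic closing lemma \cite{mane}. In higher regularity there are results under hyperbolicity assumptions, such as \cite{katok,ganshi}. Herman \cite{herman} showed that the $C^\infty$ closing lemma fails for certain Hamiltonian flows on tori introduced by Zehnder \cite{zehnder}. Hence the hypothesis on first integrals in Theorem~\ref{thm:main} cannot be omitted.

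{\bf Spectral methods.} Besides \cite{irie,altspec}, spectral invariants give smooth closing lemmas for area-preserving surface maps \cite{ai,cpz,eh}. In higher dimensions, the strong closing property is known for ellipsoids \cite{cdpt,xue}, for certain pseudo-rotations \cite{cs}, and for some other flows that are well approximated by periodic ones \cite{ct}. Those results allow any nonnegative perturbation of a special flow. Ours use a special perturbation of a much more general flow, and control the resulting orbit.

{\bf Sources of the techniques.} Tuning a return time by a slow passage is a familiar device. A recent use of it, to remove periodic orbits, is in \cite{gmpr}. Nassiri and Pujals \cite{np} use an auxiliary factor of a product to select which perturbation acts on the other factor. The examples in Theorem~\ref{thm:sharp} are time-one maps of flows of Zehnder's type. Their analysis combines Herman's rigidity of the frequency direction with resonant averaging as in Nekhoroshev's work \cite{nekhoroshev}.

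\subsection{Outline of the rest of the paper}

Three elementary lemmas are collected in \S\ref{sec:prelim}. The key construction is in \S\ref{sec:loop}, where a loop of symmetries through a point is realized as an orbit of a single first integral. The closing lemmas follow in \S\ref{sec:closing}, and Theorem~\ref{thm:sharp} is proved in \S\ref{sec:torus}.

\section{Preliminaries}
\label{sec:prelim}

Our conventions are $\omega(X_H,\cdot)=dH$ and $\{F,G\}=dF(X_G)$, and $\T=\R/\Z$. The letters $C,c$ denote positive constants which may change from line to line. They can depend on $r$ and the other fixed data, but never on $\epsilon$ or $T$.

\subsection{A slow flow on the circle}

\begin{lemma}
\label{lem:slow}
Let $0<\epsilon\le1/2$ and $T\ge\epsilon^{-1}$. There is $\nu\in(0,1)$ such that for
\[
v(\vartheta)=\epsilon\left(\cos^2(\pi\vartheta)+\nu\right),
\]
the solution of $\dot\vartheta=v(\vartheta)$ with $\vartheta(0)=0$ satisfies $\vartheta(T)=1$ and
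\begin{equation}
\label{eqn:separation}
\dist(\vartheta(t),\Z)\ge\frac{\epsilon}{2}\min(t,T-t,1),\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
One revolution takes time $\int_0^1d\vartheta/v=\epsilon^{-1}(\nu(1+\nu))^{-1/2}$, and this equals $T$ for a unique $\nu\in(0,1)$. The inequality holds because $v\ge\epsilon/2$ within distance $1/4$ of $\Z$.
\end{proof}

Observe that every $C^k$ norm of $v$ is $O(\epsilon)$, uniformly in $T$.

\subsection{Recurrence and local moves}

\begin{lemma}
\label{lem:recurrence}
On a closed $m$-manifold with a volume form, let $g$ be a volume-preserving diffeomorphism and let $D$ be a ball of small diameter $\eta$. Then $g^j(D)\cap D\neq\emptyset$ for some $1\le j\le C\eta^{-m}$, where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
Each iterate of $D$ has volume at least $c\eta^m$, so two of the first $C\eta^{-m}$ iterates meet.
\end{proof}

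\begin{lemma}
\label{lem:move}
Let $x$ lie in a fixed compact subset of a symplectic manifold, let $\rho$ be small, and let $\dist(x,x')\le c\rho$. There is a function $B$ supported in the $\rho$-ball about $x$ with $\phi_B^1(x')=x$ and $\|B\|_{C^r}\le C\rho^{1-r}\dist(x,x')$.
\end{lemma}

\begin{proof}
In a Darboux chart centered at $x$, cut off at scale $\rho$ the linear function generating the translation from $x'$ to $x$.
\end{proof}

\section{Loops of symmetries}
\label{sec:loop}

Let $F,G$ be smooth functions on $(M,\omega)$, and let $Z\subset Q$ be compact sets with $\{F,G\}\neq0$ on $Z$. Let $\sigma>0$ be small enough that the closed $\sigma$-neighborhood $Q_\sigma$ of $Q$ is compact. For $\varrho>0$ and $\vartheta\in\T$, put
\[
a(\vartheta)=\varrho(\cos2\pi\vartheta-1),\qquad b(\vartheta)=\varrho\sin2\pi\vartheta,\qquad g_\vartheta=\phi_F^{a(\vartheta)}\circ\phi_G^{b(\vartheta)}.
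\]
Then $g_0$ is the identity. Let $M_0$ be the open set on which $\phi_F^a$ is defined for all $|a|\le2\varrho$. If $\varrho$ is small, then $Q_\sigma\subset M_0$, and each $g_\vartheta$ is defined near $Q$ and moves points of $Q$ by at most $\sigma/3$.

\begin{proposition}
\label{prop:loop}
Fix $\varrho$ sufficiently small. For each $x\in Z$ there are an open set $W\subset M$, which is a union of level sets of $(F,G)$, a smooth map $\Theta:W\to\T$, which is a function of $(F,G)$, and a smooth function $K:M_0\to\R$ supported in $W$, with these properties:
\begin{description}
\item{(Invariance)} If $\{F,H\}=\{G,H\}=0$, then $\{K,H\}=0$. If $M$ is closed, then $K$ is preserved by every symplectomorphism preserving $F$ and $G$.
\item{(Loop)} The loop $\gamma(\vartheta)=g_\vartheta(x)$ lies in $W$, and
\[
\Theta(\gamma(\vartheta))=\vartheta,\qquad K(\gamma(\vartheta))=0,\qquad X_K(\gamma(\vartheta))=\gamma'(\vartheta).
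\]
\item{(Uniformity)} The set $W$ contains a ball about $x$ of radius independent of $x$. On compact subsets of $M_0$, all derivatives of $\Theta$ and $K$ are bounded independently of $x$.
\end{description}
\end{proposition}

\begin{proof}
Write $\Pi=(F,G):M\to\R^2$ and $\Gamma(a,b)=\Pi\left(\phi_F^a\phi_G^b(x)\right)$. At the origin,
\[
\partial_a\Gamma=(0,-\{F,G\}(x)),\qquad \partial_b\Gamma=(\{F,G\}(x),0).
\]
So for small $\varrho$, the map $\Gamma$ embeds the disk of radius $3\varrho$. By compactness of $Z$, both $\varrho$ and the bounds on derivatives of $\Gamma^{\pm1}$ can be taken independent of $x$.

Let $\mc{A}$ be the open annulus with center $(-\varrho,0)$ and radii $\varrho/2$ and $3\varrho/2$. Its core is the circle $(a(\vartheta),b(\vartheta))$. Set $W=\Pi^{-1}(\Gamma(\mc{A}))$. Let $\Theta$ be the pullback, by $\Gamma^{-1}\circ\Pi$, of the $\T$-valued angular coordinate on $\mc{A}$. Let $\chi$ be the pullback of a compactly supported function on $\mc{A}$ which equals $1$ near the core. Then $\Theta(\gamma(\vartheta))=\vartheta$, and $\chi=1$ near $\gamma$.

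Since $(\phi_F^a)_*X_G=X_{G\circ\phi_F^{-a}}$, we have $\gamma'(\vartheta)=X_{A_\vartheta}(\gamma(\vartheta))$, where
\begin{equation}
\label{eqn:A}
A_\vartheta=a'(\vartheta)\,F+b'(\vartheta)\,G\circ\phi_F^{-a(\vartheta)}-c_\vartheta.
\end{equation}
Choose the constant $c_\vartheta$ so that $A_\vartheta(\gamma(\vartheta))=0$. Differentiating this identity, and using $dA_\vartheta(X_{A_\vartheta})=0$, we get
\begin{equation}
\label{eqn:vanish}
(\partial_\vartheta A_\vartheta)(\gamma(\vartheta))=0.
\end{equation}
Now define
\[
K(p)=\chi(p)\,A_{\Theta(p)}(p),
\]
extended by zero outside $W$. At $\gamma(\vartheta)$ we have $K=0$, and by \eqref{eqn:vanish},
\[
dK=dA_\vartheta+(\partial_\vartheta A_\vartheta)\,d\Theta=dA_\vartheta.
\]
This proves the Loop property. Uniformity is clear from the formulas.

If $\{F,H\}=\{G,H\}=0$, then $\phi_F^{-a}$ preserves $X_H$. Hence $X_H$ annihilates $G\circ\phi_F^{-a}$, and so every $A_\vartheta$, as well as $\chi$ and $\Theta$. Therefore it annihilates $K$. Likewise, on a closed manifold, a symplectomorphism preserving $F$ and $G$ commutes with $\phi_F^{-a}$, and so preserves $A_\vartheta$, $\chi$, $\Theta$, and $K$.
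\end{proof}

Because $K$ vanishes on $\gamma$, the speed along the loop can be prescribed. For any smooth $v:\T\to\R$, the function $K_v=v(\Theta)K$ has the Invariance property, and
\begin{equation}
\label{eqn:speed}
X_{K_v}(\gamma(\vartheta))=v(\vartheta)\,\gamma'(\vartheta).
\end{equation}

\section{Proofs of the closing lemmas}
\label{sec:closing}

\subsection{Hamiltonian flows}
\label{sec:flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decrease $\sigma$ so that $Q_\sigma$ is compact. Take $\Theta,K$ from Proposition~\ref{prop:loop}, and take $v,\vartheta(t)$ from Lemma~\ref{lem:slow}. Write $x'=\phi_H^T(x)$.

{\em Step 1: removing the intermediate returns.\/} Fix a function $\zeta$ supported in the open $\sigma$-neighborhood of $Q$ and equal to $1$ on $Q_{\sigma/2}$. Set
\[
H_1=H+\zeta\,v(\Theta)K.
\]
Every $C^k$ norm of $H_1-H$ is $O(\epsilon)$, uniformly in $x$ and $T$.

Consider the cylinder $u(\vartheta,t)=g_\vartheta(\phi_H^t(x))$ for $t\in[0,T]$. It lies in $Q_{\sigma/3}$. Since $g_\vartheta$ preserves $X_H$, we have $u(\vartheta,t)=\phi_H^t(\gamma(\vartheta))$. The flow of $H$ preserves $\Theta$, $K$ and $X_K$, so the Loop property propagates over the cylinder:
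\[
\Theta(u)=\vartheta,\qquad K(u)=0,\qquad \partial_\vartheta u=X_K(u),\qquad \partial_tu=X_H(u).
\]
It follows that
\[
z(t)=u(\vartheta(t),t),\qquad 0\le t\le T,
\]
is an exact trajectory of $H_1$. It runs from $x$ to $x'$, it stays within $\sigma/3$ of $\phi_H^t(x)$, and it satisfies $H_1(z(t))=H(x)$ and $\Theta(z(t))=\vartheta(t)$.

{\em Step 2: a box that is met only at the two ends.\/} For small $\epsilon$, the functions $H_1$ are uniformly bounded in every $C^k$ near $Z$, and $|dH_1(x)|\ge c$. The Hamiltonian flow box theorem therefore gives coordinates $(\tau,E,w)$ centered at $x$, defined for $|\tau|,|E|,|w|<t_0$, in which
\[
\omega=d\tau\wedge dE+\omega_0,\qquad H_1=H(x)+E.
\]
Here $\omega_0$ is the standard symplectic form in $w$. The number $t_0\in(0,1)$ and the derivative bounds for the chart and its inverse are uniform. In these coordinates $x'=(\tau',0,w')$ with $|\tau'|,|w'|\le C\epsilon^{r+1}$.

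Let $\rho=c_1\epsilon$, and let $D$ be the box $|\tau|,|E|,|w|\le2\rho$. If $z(t)\in D$, then $\dist(\vartheta(t),\Z)\le C\rho$, because $\Theta$ is uniformly Lipschitz near $x$. By \eqref{eqn:separation}, we can fix $c_1$ so small that this forces $\min(t,T-t)<t_0/2$. Thus $z$ meets $D$ only along the initial arc $z(t)=(t,0,0)$, on which $\tau\ge0$, and along the final arc $z(t)=(\tau'+t-T,0,w')$.

{\em Step 3: joining the ends.\/} Fix $\beta\ge0$ supported in $(-2,-1)$ with integral $1$, and a cutoff $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $H'=H_1+B$, where
\[
B=-\rho^{-1}\beta(\tau/\rho)\,\chi(E/\rho)\,\chi(|w|/\rho)\,\omega_0(w',w).
\]
Then $B$ is supported in $D\cap\{\tau<-\rho\}$, which misses the initial arc, and
\[
\|B\|_{C^r}\le C|w'|\rho^{-r}\le C\epsilon.
\]
For small $\epsilon$ we have $|\tau'|,|w'|<\rho$. Where $E=0$ and $w\in[0,1]w'$, the factor $\omega_0(w',w)$ vanishes, and the equations of motion for $H'$ are
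\[
\dot\tau=1,\qquad \dot E=0,\qquad \dot w=-\rho^{-1}\beta(\tau/\rho)\,w'.
\]
Hence the $H'$-trajectory of $x$ agrees with $z$ until the final arc reaches $\tau=-2\rho$. Its $w$ coordinate then moves from $w'$ to $0$, and it arrives at $x$ at time $T'=T-\tau'$. On $[0,T]$ it stays within $C|w'|$ of $z(t)$. All the assertions follow.
\end{proof}

\subsection{Reeb flows}
\label{sec:reeb}

\begin{proof}[Proof of Theorem~\ref{thm:reeb}]
Take $M=\R\times Y$ with $\omega=d(e^s\lambda)$, and let $H=-e^s$ and $Q=\{0\}\times Y$. Then $X_H=R$, so $F$ and $G$ Poisson commute with $H$. Also
\[
dF\wedge dG\wedge\omega^{n-1}=(n-1)e^{(n-1)s}\,ds\wedge\lambda\wedge dF\wedge dG\wedge(d\lambda)^{n-2},
\]
so \eqref{eqn:noncommute} is equivalent to $\{F,G\}\ne0$.

If $H'$ is produced by Theorem~\ref{thm:main}, then $\{H'=-1\}$ is a graph $\{s=f\}$ with $\|f\|_{C^r}\le C\epsilon$, by the implicit function theorem. The form $e^s\lambda$ restricts to $e^f\lambda$ on this graph. So the closed orbit of $H'$ projects to a closed Reeb orbit of $e^f\lambda$ through $x$. The two time parameters differ by the factor $e^s\lambda(X_{H'})=1+O(\epsilon)$.

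(a) Let $Z\subset\mc{U}$ be a closed ball on which $F,G$ fail to commute. Apply Lemma~\ref{lem:recurrence} to the time $\epsilon^{-1}$ Reeb flow and a ball in $Z$ of diameter $\epsilon^{r+1}$. We obtain $x,T$ as in Theorem~\ref{thm:main} with
\[
T\le C\epsilon^{-1-(2n-1)(r+1)}\le C\epsilon^{-2n(r+1)}.
\]
Replacing $\epsilon$ by $\epsilon/C$ gives the claim.

(b) By the theorems of Poincar\'e and Birkhoff, there is a recurrent point $x$, at which $F,G$ fail to commute, whose forward orbit equidistributes to $\mu$. For each $i\ge2$, apply Theorem~\ref{thm:main} with $Z=\{x\}$, $r=i$ and $\sigma=1/i$. Choose $\epsilon\le1/i$ so small that all the errors $O(\epsilon)$ above are at most $1/i$, and then choose a suitable return time $T_i\ge\epsilon^{-1}$. We get $f_i\to0$ in $C^\infty$. By the shadowing assertion, the average of a continuous function over the closed orbit differs by $o(1)$ from its average over $\phi_H^{[0,T_i]}(x)$. The latter converges to its $\mu$-integral.
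\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetry}]
For $\xi$ in the Lie algebra, let $V_\xi$ be the induced vector field and let $F_\xi=\lambda(V_\xi)$. Then $dF_\xi=-d\lambda(V_\xi,\cdot)$, so $F_\xi$ is a first integral. Up to sign, the functions $e^sF_\xi$ form a moment map on the symplectization, and they Poisson commute with $e^s$. Hence $\{F_\xi,F_\eta\}=\pm F_{[\xi,\eta]}$ at $s=0$.

Choose $\xi,\eta$ with $[\xi,\eta]\ne0$. If $F_{[\xi,\eta]}$ vanished on an open set, then so would $V_{[\xi,\eta]}$, as it would lie in the kernels of both $\lambda$ and $d\lambda$. This vector field is Killing for an invariant metric, so it would vanish identically, contradicting effectiveness. Thus $F_\xi,F_\eta$ fail to commute on a dense set.
\end{proof}

\subsection{The $N$-body problem}
\label{sec:nbody}

\begin{proof}[Proof of Corollary~\ref{cor:nbody}]
The potential is nonvanishing and homogeneous of degree $-1$, so $dH\ne0$ everywhere. Choose axes with $J_3(z)\neq0$, and put $F=J_1$ and $G=J_2$. Let $Z\subset\mc{U}$ be a compact neighborhood of $z$ on which $\{F,G\}=\pm J_3\ne0$.

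The flows of $F$ and $G$ are rotations, so $M_0=M$ and $g_\vartheta$ is defined everywhere. Thus the proof in \S\ref{sec:flows} applies to trajectories starting in $Z$ without any compactness assumption, if we omit the cutoff $\zeta$. By \eqref{eqn:A}, each $A_\vartheta$ is an affine function of $J$, so $v(\Theta)K$ is a function of $J$. Multiply it by a fixed compactly supported function of $J$ which equals $1$ on a large ball. The result has the form $k(J)$, where every $C^j$ norm of $k$ is $O(\epsilon)$.

Fix a small $\epsilon$, and let $x_i,T_i$ be as in the definition of nonwandering. For large $i$, the proof of Theorem~\ref{thm:main}, with $r+2$ in place of $r$, makes $x_i$ periodic for $H_i=H+k_i(J)+B_i$. Here $B_i$ is supported in $\mc{U}$, and $k_i,B_i$ have $C^{r+2}$ norms $O(\epsilon)$. By Lemma~\ref{lem:move} with fixed $\rho$, there are Hamiltonian diffeomorphisms $\Psi_i\to\op{id}$ in $C^\infty$, supported in $Z$, with $\Psi_i(z)=x_i$. For large $i$, the function $H_i\circ\Psi_i$ has the required form.
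\end{proof}

\subsection{Symplectomorphisms}
\label{sec:maps}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Let $Z\subset\mc{U}$ be a closed ball on which $\{F,G\}\ne0$. Apply Lemma~\ref{lem:recurrence} to $\phi^{\lceil1/\epsilon\rceil}$. We get $x\in Z$ and an integer $T$ with $\epsilon^{-1}\le T\le C\epsilon^{-2nr-1}$, such that $x'=\phi^T(x)$ lies in $Z$ within distance $\epsilon^r$ of $x$.

Take $K_v$ from \S\ref{sec:loop}, with $Q=M$ and with $v$ as in Lemma~\ref{lem:slow}. Its flow commutes with $\phi$. By \eqref{eqn:speed}, the orbit of $x$ under $\phi\circ\phi_{K_v}^1$ is
\[
x_j=\phi^j(\gamma(\vartheta(j))).
\]
So $x_T=x'$ and $\Theta(x_j)=\vartheta(j)$. By \eqref{eqn:separation}, the points $x_1,\ldots,x_{T-1}$ lie outside a ball of radius $\rho=c\epsilon$ about $x$. Lemma~\ref{lem:move} gives $B$ supported in this ball with $\phi_B^1(x')=x$ and $\|B\|_{C^r}\le C\epsilon$. Then $x'$ has period $T$ for $\phi\circ\phi_{K_v}^1\circ\phi_B^1$. Running $B$ and then $K_v$ in disjoint time intervals defines an admissible $P$ with $\|P\|_{C^r}\le C\epsilon$. Finally replace $\epsilon$ by $\epsilon/C$.
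\end{proof}

\section{Some calculations on a torus}
\label{sec:torus}

\subsection{The examples}

Let $d=2n-1$ and define $\alpha\in\R^d$ by $\alpha_j=2^{j/2n}$. The numbers $1,\alpha_1,\ldots,\alpha_d$ are algebraic integers forming a basis of a number field of degree $d+1$. Taking norms gives
\begin{equation}
\label{eqn:dioph}
|k_0+\bar k\cdot\alpha|\ge c|\bar k|^{-d},\qquad k_0\in\Z,\quad \bar k\in\Z^d\setminus\{0\}.
\end{equation}
On $\T^d\times\R$ with coordinates $(\theta,y)$, introduce the multivalued functions $u_j=\theta_j-(\alpha_j/\alpha_d)\theta_d$ for $j<d$, and the constant symplectic form
\[
\omega=\sum_{i=1}^{n-1}du_{2i-1}\wedge du_{2i}+\alpha_d^{-1}\,d\theta_d\wedge dy.
\]
Hamilton's equations include
\begin{equation}
\label{eqn:hamilton}
\dot u_1=\partial_{\theta_2}H,\qquad \dot y=-\alpha\cdot\partial_\theta H,
\end{equation}
and the flow of a function $h(y)$ is $\dot\theta=h'(y)\alpha$, $\dot y=0$.

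Our torus is $M=\T^d\times\R/10\Z$, and $\mc{V}=\{|y|<1\}$. Put $s_1=1/\alpha_d$ and $s_2=1$. Let $\phi_i$ be the time-one map of a smooth $10$-periodic function $h_i(y)$ with
\[
h_i(y)=s_iy\quad(|y|\le1),\qquad h_i'(y)=s_i+e^{-1/(|y|-1)}\quad(1<|y|\le2).
\]
Note that $h_i'\in[1/2,2]$ on $[-2,2]$. The map $\phi_2$ preserves $h_2$, which has no critical points in $\mc{V}$. On $\mc{V}$ the map $\phi_1$ fixes both $y$ and $\theta_d$. So it preserves $F=\chi(y)y$ and $G=\chi(y)\sin2\pi\theta_d$ for any cutoff $\chi$ supported in $(-1,1)$, and it satisfies the hypothesis of Theorem~\ref{thm:maps}.

If $\|P\|_{C^r}\le\epsilon$, then $\phi_i\circ\phi_P^1$ is generated by $h_i+\tilde P$, where $\tilde P_t=P_t\circ\phi_{h_i}^{-t}$ is extended $1$-periodically in $t$. We have $\|\tilde P\|_{C^r}\le C\epsilon$. From now on we regard such Hamiltonians as functions of $(t,\theta,y)\in\T^{d+1}\times\R$.

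\subsection{Averaging}

For $0<\rho\le1$, let $|\cdot|_m$ be the $C^m$ norm in the coordinates $(t,\theta,y/\rho)$. Then
\begin{equation}
\label{eqn:bracket}
|\{V,S\}|_{m-1}\le C\rho^{-1}|V|_m|S|_m.
\end{equation}
Suppose that $m\ge2$ and $|S|_m\le\rho$, and let $\Phi^s$ be the Hamiltonian flow of $S$ with $t$ frozen. Its vector field is bounded in $C^{m-1}$ in the rescaled coordinates. So for $s\in[0,1]$, composition with $\Phi^s$ is bounded in $|\cdot|_j$ for $j\le m-1$, and $\Phi^s$ changes $y$ by at most $C|S|_1$.

The $1$-periodic change of variables $\Phi^1$ turns a Hamiltonian $H$ into $H\circ\Phi^1-\int_0^1\partial_tS\circ\Phi^s\,ds$. Write $D_h=\partial_t+h'(y)\,\alpha\cdot\partial_\theta$. By Taylor's formula, $h(y)+V+E$ is turned into
\begin{equation}
\label{eqn:step}
h+V-D_hS+V'+E\circ\Phi^1,\qquad V'=\int_0^1\{V-(1-s)D_hS,\,S\}\circ\Phi^s\,ds.
\end{equation}
Below, $\overline{P}(y)$ denotes the average of $P$ over $\T^{d+1}$, and $\ell=2d+3$.

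\begin{lemma}
\label{lem:nonresonant}
Let $j\ge1$ and $r-j\ell\ge2$. If $\|P\|_{C^r}\le\eta$ with $\eta$ small, then a $1$-periodic change of variables, moving $y$ by $O(\eta)$, turns $y+P$ into $h(y)+P'$ with
\[
\|P'\|_{C^{r-j\ell}}\le C\eta^{j+1},\qquad \|h-y-\overline P\|_{C^{r-j\ell}}\le C\eta^2.
\]
\end{lemma}

\begin{proof}
Take $\rho=1$, $N_0=0$ and $P_0=P$. Suppose we have reached $y+N_i(y)+P_i$, where $N_i=O(\eta)$ and $P_i=O(\eta^{i+1})$ in $C^{r-i\ell}$. Solve $(\partial_t+\alpha\cdot\partial_\theta)S=P_i-\overline{P_i}$ by Fourier series. By \eqref{eqn:dioph} this loses at most $2d+2=\ell-1$ derivatives. Apply \eqref{eqn:step} with $V=N_i+P_i$ and $E=0$, and set $N_{i+1}=N_i+\overline{P_i}$ and $P_{i+1}=V'$. The next bounds follow from \eqref{eqn:bracket}. Stop after $j$ steps.
\end{proof}

Once $h'$ is allowed to vary, resonances appear. The next proposition rests on the fact that only one can occur at a time.

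\begin{proposition}
\label{prop:resonant}
Fix $m\ge8n$ and $A>0$, and let $\Lambda$ be sufficiently large. Suppose that $H=h(y)+P$ with
\[
h'(\R)\subset[1/2,2],\qquad \|h'\|_{C^{2m}}\le A,\qquad \|P\|_{C^{2m}}\le\mu:=\Lambda^{-6d-8}.
\]
Put $L=\Lambda^{m/4n}$. Then:
\begin{description}
\item{(i)} Along a trajectory of duration at most $L$, the quantity $h'(y)$ varies by at most $C/\Lambda$.
\item{(ii)} The time-one map has no periodic point of period at most $L$.
\end{description}
\end{proposition}

\begin{proof}
Put $\kappa=\Lambda^{-2d-2}$ and $\rho=\kappa/\Lambda$. For $k=(k_0,\bar k)\in\Z^{d+1}$, write $\Omega_k(s)=k_0+s\,\bar k\cdot\alpha$ and $e_k=e^{2\pi i(k_0t+\bar k\cdot\theta)}$. We use the maximum norm for $k$.

{\em Step 1: the resonances are separated.\/} Suppose that $0<|k|,|k'|\le\Lambda$, and that $|\Omega_k(s)|,|\Omega_{k'}(s)|\le2\kappa$ for some $s\in[1/2,2]$. Then $\bar k\ne0$, and $k_0\neq0$ by \eqref{eqn:dioph}. Moreover
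\[
s\,|(k_0'\bar k-k_0\bar k')\cdot\alpha|=|k_0'\Omega_k(s)-k_0\Omega_{k'}(s)|\le4\Lambda^{-2d-1}.
\]
The integer vector on the left has norm at most $2\Lambda^2$, so it vanishes by \eqref{eqn:dioph}. Thus $k$ and $k'$ are parallel.

For primitive $k$, taken up to sign, with $|k|\le\Lambda$ and $\bar k\ne0$, let $I_k=\{s:|\Omega_k(s)|\le\kappa\}$. This interval has length between $c\rho$ and $C\Lambda^{-d-2}$. We have shown that the concentric doubles of these intervals are disjoint inside $[1/2,2]$. Consequently, every subinterval of $[1/2,2]$ of length $1/\Lambda$ contains a {\em gap\/} of length $c\rho$ missing all the $I_k$. Indeed, either its middle third is such a gap, or it contains the double of some $I_k$.

{\em Step 2: a normal form.\/} Call a function {\em resonant\/} if it has the form $\sum_{|k|\le\Lambda}c_k(y)e_k$, with $c_k(y)=0$ whenever $|\Omega_k(h'(y))|\ge\kappa$. We show by induction on $i\le m$ that $H$ can be turned into $h+N_i+P_i+E_i$, with $N_i$ resonant and
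\[
|N_i|_{2m-i}\le C\Lambda^{d+1}\mu,\qquad |P_i|_{2m-i}\le C\Lambda^{-i}\mu,\qquad |E_i|_1\le C\Lambda^{-m}.
\]
Start with $N_0=E_0=0$. Fix an even cutoff $\chi$ supported in $(-1,1)$ and equal to $1$ near $0$. Write $P_i=\sum_kp_k(y)e_k$ and $\chi_k=\chi(\Omega_k(h')/\kappa)$, and define
\[
P^{\op{res}}=\sum_{|k|\le\Lambda}\chi_kp_ke_k,\qquad
S=\sum_{|k|\le\Lambda}\frac{1-\chi_k}{2\pi\sqrt{-1}\,\Omega_k(h')}\,p_ke_k,\qquad
P^{\op{tail}}=\sum_{|k|>\Lambda}p_ke_k.
\]
Then $P_i-D_hS=P^{\op{res}}+P^{\op{tail}}$. By the choice of $\rho$, the derivatives of $\Omega_k(h')/\kappa$ with respect to $y/\rho$, of orders $1$ through $2m$, are bounded. Also, each Fourier term of $P_i$ has norm at most that of $P_i$. So in the norm $|\cdot|_{2m-i}$,
\[
|P^{\op{res}}|,\ |D_hS|\le C\Lambda^{d+1}|P_i|,\qquad |S|\le C\Lambda^{3d+3}|P_i|\le\rho.
\]
The decay of Fourier coefficients gives $|P^{\op{tail}}|_1\le C\Lambda^{d+2-2m}\mu$. Apply \eqref{eqn:step} with $V=N_i+P_i$ and $E=E_i$, and set
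\[
N_{i+1}=N_i+P^{\op{res}},\qquad P_{i+1}=V',\qquad E_{i+1}=P^{\op{tail}}+E_i\circ\Phi^1.
\]
By \eqref{eqn:bracket},
\[
|P_{i+1}|_{2m-i-1}\le C\Lambda^{2d+3}\cdot\Lambda^{d+1}\mu\cdot\Lambda^{3d+3}|P_i|_{2m-i}=C\Lambda^{-1}|P_i|_{2m-i}.
\]
This completes the induction.

We arrive at $h+N+E$, with $N$ resonant, $|\partial_\theta E|\le C\Lambda^{-m}$, and $\|N+E\|_{C^1}\le C/\Lambda$. The change of variables preserves periods and moves $y$ by $O(\rho)$. So it suffices to prove (i) and (ii) in the new variables.

{\em Step 3: proof of (i).\/} While $h'(y)$ lies in a gap, $\partial_\theta N=0$, and so $|\dot y|\le C\Lambda^{-m}$ by \eqref{eqn:hamilton}. Crossing a gap therefore takes time at least $c\Lambda^{m-2d-3}>L$. By Step 1, $h'(y)$ cannot vary by $1/\Lambda$ in time $L$.

{\em Step 4: proof of (ii).\/} Choose a continuous function $\psi$ on $[1/2,2]$ which equals $k_2/(\bar k\cdot\alpha)$ on each $I_k$, where $\bar k=(k_1,\ldots,k_d)$. By \eqref{eqn:dioph} we can arrange $|\psi|\le C\Lambda^{d+1}$. Consider the multivalued function
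\[
w=u_1+\int_0^y\psi(h'(y'))\,dy'.
\]
By \eqref{eqn:hamilton},
\[
\dot w=\left(\partial_{\theta_2}-\psi(h'(y))\,\alpha\cdot\partial_\theta\right)(N+E).
\]
If $h'(y)\in I_k$, then only multiples of $k$ occur in $N$ at level $y$, and the operator annihilates these modes. If $h'(y)$ lies in no $I_k$, then only the zero mode occurs. In both cases $|\dot w|\le C\Lambda^{d+1-m}$.

Now take an orbit of period $T$. Over one period $y$ returns to its initial value, and the lift of $\theta$ changes by some $p\in\Z^d$. Since $\dot\theta=h'(y)\alpha+O(1/\Lambda)$, we have $p_d>0$ and $|p|\le CT$. The change in $w$ is $p_1-(\alpha_1/\alpha_d)p_d$. So by \eqref{eqn:dioph},
\[
cT^{-d}\le|p_1\alpha_d-p_d\alpha_1|\le CT\Lambda^{d+1-m}.
\]
As $d+1=2n$, this gives $T\ge c\Lambda^{m/2n-1}>L$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Extend $h_1|_{[-2,2]}$ to a smooth function $h$ on $\R$ whose derivative lies in $[1/2,2]$ and is constant near infinity. Apply Proposition~\ref{prop:resonant} to $h+\tilde P$, with $m=\lfloor r/2\rfloor$ and $\Lambda=(C\epsilon)^{-1/(6d+8)}$. To get from $\mc{V}$ to $|y|=2$, the quantity $h'(y)$ would have to change by $e^{-1}$. So by (i), trajectories starting in $\mc{V}$ are also trajectories of $h_1+\tilde P$ up to time $L$. By (ii), none of them closes up by then. Finally, $L\ge\epsilon^{-c_0r}$ for some $c_0>0$ depending only on $n$.
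\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}(b)]
Define $\delta$ by $e^{-1/\delta}=\epsilon^{3/4}$. Let $\chi_\epsilon(y)$ be a cutoff at scale $\delta$, equal to $1$ for $|y|\le1+\delta$ and to $0$ for $|y|\ge1+6\delta/5$. Put
\[
h_\epsilon=y+\chi_\epsilon\cdot(h_2-y).
\]
The formula for $h_2'$ shows that $\|h_\epsilon-y\|_{C^r}\le C\delta^{-2r}\epsilon^{5/8}$. Since $\delta^{-1}$ is logarithmic in $\epsilon$, the function $h_\epsilon+\tilde P$ differs from $y$ by at most $\eta=\epsilon^{1/2}$ in $C^r$.

Apply Lemma~\ref{lem:nonresonant} with $j=\lfloor r/2\ell\rfloor$. We obtain $h+P'$, where $P'$ is at most $\eta^j$ in $C^{r-j\ell}$, and $h'-h_\epsilon'=O(\epsilon)$. The new coordinate $y^*$ satisfies $y^*-y=O(\eta)$, and $h_\epsilon''=O(\eta)$. Hence
\begin{equation}
\label{eqn:compare}
h'(y^*)=h_\epsilon'(y)+O(\epsilon).
\end{equation}
Now apply Proposition~\ref{prop:resonant} to $h+P'$, with $m=\lfloor r/5\rfloor$ and $\Lambda=\eta^{-j/(6d+8)}$. For large $r$ we have $\Lambda\ge\epsilon^{-1}$. By (i) and \eqref{eqn:compare}, the quantity $h_\epsilon'(y)$ varies by $O(\epsilon)$ along trajectories of $h_\epsilon+\tilde P$ of duration $L$.

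But $h_\epsilon'=1$ on $\mc{V}$, whereas $h_\epsilon'=1+\epsilon^{3/4}$ at $|y|=1+\delta$. So up to time $L$, trajectories starting in $\mc{V}$ remain in the region $|y|<1+\delta$, where $h_\epsilon=h_2$. By (ii) they do not close up. Here
\[
L=\epsilon^{-jm/(8n(6d+8))}\ge\epsilon^{-c_0r^2}
\]
for some $c_0>0$ depending only on $n$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}(b)]
We first create a second first integral, and then repeat the argument of \S\ref{sec:maps} at a small scale. Fix $(\theta^0,y_0)\in\mc{U}$ and a large integer $q$. Choose $s$ with $qs\alpha_d\in\Z$ and $|s-1|\le1/q$. Compose $\phi_2$ with the time-one map of $(s-1)\chi(y)y$, where $\chi$ is a fixed cutoff supported in $(-1,1)$ and equal to $1$ near $y_0$. Near the level $y=y_0$, the resulting map $\phi'$ is translation by $s\alpha$. There it preserves
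\[
\Pi=\left(q(\theta_d-\theta_d^0),\ q(y-y_0)\right)\in\T\times\R.
\]

Put $\delta=q^{-r}$ and $\rho=c_1\delta/q$, with $c_1>0$ a small constant. Apply Lemma~\ref{lem:recurrence} to translation by $q^rs\alpha$ on $\T^d$. It gives an integer $T$ such that
\[
\dist(Ts\alpha,\Z^d)\le\rho^r,\qquad \delta^{-1}\le T\le Cq^{r+dr(r+1)}.
\]
Take $v$ from Lemma~\ref{lem:slow}, with $\delta$ in place of $\epsilon$.

Use polar coordinates $(R,2\pi\vartheta)$ on the disk $R<1/2$ in $\T\times\R$. Let $k$ be a fixed function supported in $0<R<1/2$ and equal to $\pi(1/16-R^2)$ near $R=1/4$. Define
\[
K=\alpha_d^{-1}q^{-2}\,\left(v(\vartheta)k\right)\circ\Pi.
\]
This function is preserved by $\phi'$, and $\|K\|_{C^r}\le C\delta q^{r-2}\le C/q$. Its flow keeps each $u_j$ constant, and projects under $\Pi$ to $\dot\vartheta=v(\vartheta)$ on the circle $R=1/4$. Since this circle is contractible, the orbits over it are closed, with period $T$.

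Let $x$ lie over the point $\vartheta=0$ of this circle, within $O(1/q)$ of $(\theta^0,y_0)$. Under $\phi'\circ\phi_K^1$, its $T$th iterate is $x'=(\phi')^T(x)\in\mc{U}$, which is within $\rho^r$ of $x$. For $0<j<T$, the image under $\Pi$ of the $j$th iterate is at distance at least $c\delta$ from $\Pi(x)$, by \eqref{eqn:separation}. So these iterates avoid the $\rho$-ball about $x$, if $c_1$ is small. Lemma~\ref{lem:move} now makes $x'$ periodic with period $T$, using a Hamiltonian of $C^r$ norm $O(\rho)$.

Each of the three perturbations has $C^r$ norm $O(1/q)$, so we can take $q=\lceil C/\epsilon\rceil$. For $r\ge2$ we have $r+dr(r+1)\le(3n-1)r^2$. Therefore $T\le\epsilon^{-3nr^2}$ when $\epsilon$ is small.
\end{proof}

\end{document}
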